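\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Gl}{\mathcal{G}\ell}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\colim}{colim}
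\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}

\title{Tiled categories and model structures on diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the small categories $\cC$ such that, for every model category $\M$, the diagram category $\M^\cC$ has a model structure with objectwise weak equivalences.
They are those whose morphisms can be partitioned into a well-ordered family of rectangular ``tiles'' compatible with composition.
This class contains every full subcategory of a Reedy category and every countable poset, but not the power set of $\mathbb N$.
A finite category belongs to it exactly when each endomorphism satisfies $g^{n+1}=g^n$ for some $n$.
Both directions of the proof use Shulman's method of iterated bigluing, once to build the shape of the diagrams and once to build their target.
\end{abstract}

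\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

If $\M$ is a model category and $\cC$ a small category, then $\M^\cC$ has an evident class of weak equivalences, the objectwise ones.
Quillen's axioms do not supply cofibrations and fibrations to go with them, and the known constructions are of two kinds.
The first kind restricts $\M$.
The projective model structure exists when $\M$ is cofibrantly generated~\cite{hirschhorn}, and both it and the injective one exist when $\M$ is accessible~\cite{hkrs,gkr,moser}.
The second kind restricts $\cC$.
Kan, abstracting from~\cite{reedy}, showed that no hypothesis on $\M$ is needed when $\cC$ is a \emph{Reedy category}; see~\cite[Ch.~15]{hirschhorn}.
Shulman~\cite{shulman} explained Kan's model structure as the result of iterating an operation called \emph{bigluing}, and thereby extended it to the slightly larger class of \emph{almost-Reedy} categories.
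(The generalizations in~\cite{bm,shulman} that allow automorphisms again need a hypothesis on $\M$.)

With neither restriction, the expectation has long been negative.
Dwyer and Spali\'nski~\cite[p.~121]{ds} considered a natural model structure on $\M^\cC$ unlikely.
Chach\'olski and Scherer~\cite{cs} therefore replaced model structures by a weaker notion that passes to diagrams, as did Thomason in response to a problem of Grothendieck~\cite{weibel}.
This leaves open the question of how far Kan's theorem can be pushed: \emph{for which $\cC$ does $\M^\cC$ have a model structure with objectwise weak equivalences, for every model category $\M$?}
Note that no degree function is given on $\cC$, and that nothing is assumed about the form of the cofibrations and fibrations.

In this paper we answer that question.
The answer assigns degrees to morphisms rather than to objects.
In a Reedy category, the morphisms whose Reedy factorization passes through a given object $x$ form a rectangular array.
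Its columns are indexed by the lowering maps into $x$, and its rows by the raising maps out of $x$.
Postcomposing a row with a morphism either produces another row or lowers the degree of every entry, and dually for columns.
We call a category \textbf{tiled} if its morphisms can be partitioned into arrays that behave in this way (Definition~\ref{defn:tiling}), with no requirement that an array come from an object.
Our main result, Theorem~\ref{thm:main}, is that \emph{the categories in question are exactly the tiled ones.}

This condition can be checked in practice.
For instance:
\begin{itemize}
\item Every full subcategory of a Reedy category is tiled.
\item A finite category is tiled if and only if it is \emph{aperiodic}, meaning that each endomorphism satisfies $g^{n+1}=g^n$ for some $n$.
\item Every countable poset is tiled, but the poset of subsets of $\mathbb N$ is not.
\end{itemize}
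Thus there are many shapes beyond the almost-Reedy ones over which all model categories have model categories of diagrams, and there are obstructions that have nothing to do with automorphisms.

To prove sufficiency, we adjoin to $\cC$ the missing object in the middle of each tile, together with auxiliary objects to serve as its latching and matching objects.
Diagrams on the enlarged category can be built by iterated bigluing, and the resulting weak factorization system descends to $\cC$.

To prove necessity, we apply iterated bigluing to the target instead.
We build a bicomplete category $\E$ with a ``generic'' weak factorization system, by adjoining limits, colimits, and factorizations one at a time, so that its objects come with degrees.
Two more bigluings turn $\E$ into a model category $\M$.
Any model structure on $\M^\cC$ must factor a certain map of diagrams, and the degrees of $\E$ then induce a tiling of $\cC$ through the middle term of this factorization.

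Apart from~\cite{shulman}, the closest earlier work is that of Riehl and Verity~\cite{rv}, who base the theory of Reedy categories on a presentation of the hom-functor as a cell complex.
A tiling amounts to such a presentation in which the cells need not come from representables (Remark~\ref{rmk:cells}).
The axioms are also a nonlinear form of those for a cellular basis~\cite{gl}, in the version without involution~\cite{durui}, and our treatment of finite categories is analogous to the construction of quasi-hereditary covers in~\cite{dr}.
The idea of analyzing freely adjoined limits and colimits by factoring maps through earlier objects comes from Joyal's free bicompletions~\cite{joyal}.

\subsection{Outline}

In \S\ref{sec:bigluing} we recall bigluing, with some small additions.
In \S\ref{sec:lifts} we reduce the construction of a model structure on $\M^\cC$ to that of a single weak factorization system, and treat full subcategories of Reedy categories as a first case.
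This motivates the definition of tilings in \S\ref{sec:tiled}, where we state the main theorem and work out the examples.
Sufficiency is proved in \S\ref{sec:sufficiency}.
The remaining sections prove necessity: we construct $\E$ in \S\ref{sec:generic}, construct $\M$ in \S\ref{sec:test}, and extract the tiling in \S\ref{sec:necessity}.

\subsection{Prerequisites}

I assume the basic theory of model categories and weighted limits, and the small object argument in locally presentable categories.
The results needed from~\cite{shulman} are restated below.
A \emph{bicomplete} category is a locally small one with all small limits and colimits, and model categories are bicomplete.
As in~\cite{ds,shulman}, factorizations are not required to be functorial.
I do not address whether more shapes become available if one restricts to model categories with functorial factorizations.
We use the axiom of global choice.

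\section{Bigluing and collages}
\label{sec:bigluing}

We abbreviate ``weak factorization system'' to \textbf{wfs}, and write $(\cL,\R)$ for its two classes.
By the retract argument, if every morphism $f$ is given a factorization $r_fl_f$, and every $l_f$ lifts against every $r_g$, then the retracts of the $l_f$ and of the $r_f$ form a wfs.
A wfs is \textbf{cloven} if factorizations and lifts have been chosen, and a functor is \textbf{strict} if it preserves both classes and all the choices.
Any bicomplete category has a \textbf{trivial} model structure, in which the weak equivalences are the isomorphisms and all maps are cofibrations and fibrations.

Given functors $F,G:\M\to\N$ and a transformation $\alpha:F\to G$, the \textbf{bigluing} $\Gl(\alpha)$ has as objects the pairs $(M,N)$ equipped with a factorization $FM\to N\to GM$ of $\alpha_M$.
A morphism is a pair of maps $M\to M'$ and $N\to N'$ respecting these factorizations.
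Its \textbf{latching map} is $FM'\sqcup_{FM}N\to N'$, and its \textbf{matching map} is $N\to GM\times_{GM'}N'$.

\begin{thm}[{\cite[\S\S2--3]{shulman}}]\label{thm:biglue}\leavevmode
\begin{enumerate}
\item Suppose $\M$ and $\N$ have wfs and $\N$ has pushouts and pullbacks.
Then $\Gl(\alpha)$ has a wfs whose $\cL$-maps are those with $\M$-component and latching map in $\cL$, and whose $\R$-maps are those with $\M$-component and matching map in $\R$.
If the given wfs are cloven, so is this one, and $\Gl(\alpha)\to\M$ is strict.
\item A limit of categories with cloven wfs along strict functors has a cloven wfs, defined componentwise, for which the projections are strict.
\end{enumerate}
\end{thm}

In~\cite{shulman}, model structures are biglued along a cocontinuous $F$ and a continuous $G$.
We will need a version without continuity.

\begin{lem}\label{lem:biglue-model}
Let $\M$ and $\N$ be model categories, and suppose that $F$ inverts acyclic cofibrations and $G$ inverts acyclic fibrations.
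Then $\Gl(\alpha)$ is a model category in which the weak equivalences, acyclic cofibrations, and acyclic fibrations are componentwise.
The limit of a diagram $(M_i,N_i)$ is given by
\begin{equation}\label{eq:limit}
M=\lim M_i,\qquad N=GM\times_{\lim GM_i}\lim N_i,
\end{equation}
and colimits are dual.
\end{lem}
\begin{proof}
The map $FM\to N$ is induced by $\alpha_M$ and the maps $FM\to FM_i\to N_i$, and the universal property is immediate.
Now apply Theorem~\ref{thm:biglue} to both pairs of wfs.
If $M\to M'$ is an acyclic cofibration, then the latching map is just $N\to N'$.
So the left class obtained from the acyclic cofibrations consists of the componentwise acyclic cofibrations, and these are exactly the cofibrations that are componentwise weak equivalences.
The case of fibrations is dual.
\end{proof}

We write $U\otimes_\A X$ and $\{W,X\}^\A$ for weighted colimits and limits.
Let $\A$ be a small category and $\Gamma$ a monoid.
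Suppose given a presheaf $U$ on $\A$ with a left $\Gamma$-action, a copresheaf $W$ with a right $\Gamma$-action, and a natural pairing $W(e')\times U(e)\to\A(e,e')$, written $(w,u)\mapsto wu$, such that $(w\gamma)u=w(\gamma u)$.
The \textbf{collage} of these data is the category $\A'$ containing $\A$ as a full subcategory and one further object $x$, with
\[ \A'(e,x)=U(e),\qquad \A'(x,e)=W(e),\qquad \A'(x,x)=\Gamma\sqcup(U\otimes_\A W). \]

\begin{thm}[{\cite[\S6]{shulman}}]\label{thm:collage}
For bicomplete $\M$, the category $\M^{\A'}$ is the bigluing of the induced transformation $U\otimes_\A(-)\to\{W,-\}^\A$ of functors $\M^\A\to\M^\Gamma$.
\end{thm}

\begin{lem}\label{lem:attach}
Let $Q$ be a presheaf on $\A'$ such that $Q\otimes_\A W\to Q(x)$ is injective, with complement $Q^\circ$ closed under $\Gamma$.
Then for $X\in\M^{\A'}$, the object $Q\otimes_{\A'}X$ is the pushout of
\[ Q\otimes_\A X\longleftarrow Q^\circ\otimes_\Gamma(U\otimes_\A X)\longrightarrow Q^\circ\otimes_\Gamma X_x. \]
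\end{lem}
\begin{proof}
To extend a $Q$-weighted cocone with vertex $T$ from $\A$ to $\A'$ is to give a $\Gamma$-map $Q(x)\to\M(X_x,T)$ subject to two conditions.
Its values on $Q\otimes_\A W$ are prescribed, and so are the restrictions of all its values to $U\otimes_\A X$.
On $Q\otimes_\A W$ the first condition implies the second.
So what remains is a $\Gamma$-map $Q^\circ\to\M(X_x,T)$ with prescribed restrictions.
\end{proof}

Finally, a wfs can be extended along any full inclusion if we are content to make no new choices.
This is a degenerate case of the construction of wfs on bifibrations~\cite{stanculescu}.

\begin{lem}\label{lem:extend}
Let $i:\A\to\A'$ be a full inclusion of small categories, let $\M$ be bicomplete, and let $\M^\A$ have a cloven wfs.
Then $\M^{\A'}$ has a cloven wfs, making $i^*$ strict, in which a map $f:X\to Y$ is
\begin{itemize}
\item in $\R$ iff $i^*f$ is in $\R$, and
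\item in $\cL$ iff $i^*f$ is in $\cL$ and $X\sqcup_{i_!i^*X}i_!i^*Y\to Y$ is invertible.
\end{itemize}
\end{lem}
\begin{proof}
Both classes are closed under retracts.
Given $f$, factor $i^*f$ through an object $Z$.
Then $f$ factors through $X\sqcup_{i_!i^*X}i_!Z$, which we may choose to restrict to $Z$.
A solution to the restriction of a lifting problem extends uniquely, by the universal property of the pushout.
\end{proof}

We call this the \textbf{left extension} of the given wfs, and its dual the \textbf{right extension}.

\section{Lifting weak factorization systems}
\label{sec:lifts}

\begin{defn}
Let $\M$ have a wfs $(\cL,\R)$.
A wfs $(\cL',\R')$ on $\M^\cC$ is a \textbf{lift} of it if every map in $\cL'$ is objectwise in $\cL$ and every map in $\R'$ is objectwise in $\R$.
\end{defn}

Projective, injective, and Reedy wfs are all lifts when they exist.
One might expect a model structure to require two compatible lifts, but one is enough.

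\begin{lem}\label{lem:one}
Let $\M$ be a model category whose wfs of acyclic cofibrations and fibrations has a lift $(\cL',\R')$ to $\M^\cC$.
Then $\M^\cC$ has a model structure with objectwise weak equivalences and with fibrations $\R'$.
All its cofibrations are objectwise cofibrations.
\end{lem}
\begin{proof}
Let $\W$ be the class of objectwise weak equivalences, and define the cofibrations by the left lifting property against $\R'\cap\W$.
Every map in $\cL'$ is a cofibration lying in $\W$.
Conversely, if a cofibration in $\W$ is factored as $rl$ with $l\in\cL'$ and $r\in\R'$, then $r\in\W$, so it is a retract of $l$.
Since $\R'\cap\W$ is closed under retracts, it remains to factor any $X\to Y$ as a cofibration followed by a map in $\R'\cap\W$.

Put $X^0=X$.
Given $X^n\to Y$, factor each component as a cofibration $X^n_c\to Z^n_c$ followed by a weak equivalence $Z^n_c\to Y_c$, and let $X^{n+1}$ be the pushout of
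\[ X^n\longleftarrow\coprod_c\cC(c,-)\cdot X^n_c\longrightarrow\coprod_c\cC(c,-)\cdot Z^n_c. \]
Let $X^\omega=\colim_nX^n$.
The map $j:X\to X^\omega$ is an objectwise cofibration.
It lifts against all objectwise acyclic fibrations, so it is also a cofibration.

In forming $X^{n+1}_c$ we may attach the summand indexed by $\id_c$ first, which produces $Z^n_c$.
Thus $Z^n_c\to X^{n+1}_c$ is a cofibration.
Hence so is $Z^n_c\to Z^{n+1}_c$, and the latter is acyclic by 2-out-of-3.
Since $X^\omega_c=\colim_nZ^n_c$, it follows that $X^\omega\to Y$ is in $\W$.
Factoring it as $rl$ with $l\in\cL'$ and $r\in\R'$, we obtain the required factorization $r\circ(lj)$.
Every cofibration is a retract of such an $lj$, which gives the last claim.
\end{proof}

The next observation is what takes us beyond Reedy categories.

\begin{lem}\label{lem:restrict}
Let $\M$ be bicomplete with a wfs, and let $i:\cC\to\D$ be a fully faithful functor of small categories.
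Suppose $\M^\D$ has a wfs such that $i^*$ takes $\cL$-maps to objectwise $\cL$-maps and $\R$-maps to objectwise $\R$-maps.
Then the wfs of $\M$ has a lift to $\M^\cC$.
\end{lem}
\begin{proof}
Since $i$ is fully faithful, restriction identifies maps $i_!X\to i_*Y$ with maps $X\to Y$.
Given $f:X\to Y$, factor the corresponding map in $\M^\D$ as $i_!X\to Z_f\to i_*Y$, and let $l_f:X\to i^*Z_f$ and $r_f:i^*Z_f\to Y$ be the restrictions of the two factors.

For $g:X'\to Y'$, a square from $l_f$ to $r_g$ consists of maps $X\to i^*Z_g$ and $i^*Z_f\to Y'$.
Their adjuncts $i_!X\to Z_g$ and $Z_f\to i_*Y'$ form a square from $i_!X\to Z_f$ to $Z_g\to i_*Y'$, which commutes because its restriction does.
It has a lift, and this restricts to a lift in the original square.
So the retracts of the maps $l_f$ and $r_f$ form the desired wfs.
\end{proof}

\begin{cor}\label{cor:sub}
If $\cC$ is a full subcategory of a Reedy category, then $\M^\cC$ has a model structure with objectwise weak equivalences for every model category $\M$.\qed
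\end{cor}

\section{Tiled categories}
\label{sec:tiled}

Passing to a full subcategory of a Reedy category may delete the objects through which morphisms factor.
The following definition records what survives.

\begin{defn}\label{defn:tiling}
A \textbf{tile} in $\cC$ consists of nonempty families of objects $(c_i)_{i\in I}$ and $(c'_j)_{j\in J}$, together with morphisms $g_{ji}:c_i\to c'_j$.
A \textbf{tiling} of a small category $\cC$ is a set of tiles, each assigned an ordinal \textbf{degree}, such that:
\begin{enumerate}
\item Every morphism of $\cC$ is $g_{ji}$ for exactly one tile and one pair $(j,i)$.
Its degree is defined to be the degree of that tile.\label{it:t1}
\item For any tile, any $j\in J$, and any $h$ with domain $c'_j$, either there is a $j'$ with $hg_{ji}=g_{j'i}$ for all $i$, or $\deg(hg_{ji})<\deg(g_{ji})$ for all $i$.\label{it:t2}
\item For any tile, any $i\in I$, and any $k$ with codomain $c_i$, either there is an $i'$ with $g_{ji}k=g_{ji'}$ for all $j$, or $\deg(g_{ji}k)<\deg(g_{ji})$ for all $j$.\label{it:t3}
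\end{enumerate}
We say $\cC$ is \textbf{tiled} if it admits a tiling.
\end{defn}

Note that composition never raises degree.
We can now state the main theorem.

\begin{thm}\label{thm:main}
The following are equivalent for a small category $\cC$.
\begin{enumerate}
\item $\cC$ is tiled.\label{it:m1}
\item Every wfs on a bicomplete category $\M$ has a lift to $\M^\cC$.\label{it:m2}
\item For every model category $\M$, there is a model structure on $\M^\cC$ with objectwise weak equivalences for which the evaluation functors $\M^\cC\to\M$ preserve cofibrations and fibrations.\label{it:m3}
\item For every model category $\M$, there is some model structure on $\M^\cC$ with objectwise weak equivalences.\label{it:m4}
\end{enumerate}
\end{thm}

Lemma~\ref{lem:one} shows that (\ref{it:m2}) implies (\ref{it:m3}), which obviously implies (\ref{it:m4}).
The other two implications are Theorems~\ref{thm:sufficient} and~\ref{thm:necessary}.
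Before proving them, we consider some examples.

\begin{eg}
A Reedy category has a tile for each object $x$, of the same degree as $x$, whose entries are the composites of a lowering map into $x$ with a raising map out of $x$.
A tiling restricts to any full subcategory, by deleting rows and columns.
Thus Theorem~\ref{thm:main} contains Corollary~\ref{cor:sub}.
\end{eg}

\begin{thm}\label{thm:finite}
Every tiled category is aperiodic, and every finite aperiodic category is tiled.
\end{thm}
\begin{proof}
If $g$ is an endomorphism in a tiled category, then $\deg(g^{n+1})=\deg(g^n)$ for some $n$.
By (\ref{it:t2}), the morphism $g^{n+1}=gg^n$ lies in the same tile as $g^n$ and has the same index $i$.
By (\ref{it:t3}), it also has the same index $j$.
So $g^{n+1}=g^n$.

Now let $\cC$ be finite and aperiodic, and identify its objects with representable presheaves.
Suppose $u:c\to X$ is a surjection of presheaves and $\sigma$ is an automorphism of $X$.
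Then $\sigma u=ug$ for some $g:c\to c$.
Hence $\sigma^{n+1}u=\sigma^nu$ for some $n$, and so $\sigma=\id$.

Choose a representative $X$ of each isomorphism class of images of morphisms of $\cC$.
Let its tile consist of the composites $wu$ of a surjection $u:c\to X$ and an injection $w:X\to c'$, and let its degree be the number of elements of $X$.
Axiom (\ref{it:t1}) holds because $X$ has no nontrivial automorphisms.
For (\ref{it:t2}), either $hw$ is injective or every $hwu$ has a smaller image.
For (\ref{it:t3}), either $uk$ is surjective or every $wuk$ has a smaller image.
\end{proof}

\begin{eg}
Nontrivial groups and the monoid $\mathbb N$ are not tiled.
The monoid $\{1,x,0\}$ with $x^2=0$ is tiled.
Its idempotent completion adds only a zero object, through which $x$ does not factor.
In an almost-Reedy category every nonidentity endomorphism factors through an object of lower degree, so this monoid is not almost-Reedy even after splitting idempotents.
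\end{eg}

\begin{thm}\label{thm:posets}
Every countable poset is tiled, but the power set of $\mathbb N$ is not.
\end{thm}
\begin{proof}
Enumerate a countable poset as $p_0,p_1,\dots$.
Given $p\le q$, let $n$ be least such that $p\le p_n\le q$, and put
\[ S=\{m<n: p\le p_m\},\qquad T=\{m<n: p_m\le q\}. \]
The minimality of $n$ says that $S\cap T=\emptyset$.
Hence the pairs with given $(n,S,T)$ are described by separate conditions on $p$ and on $q$, and so they form a tile.
Give it the degree $\omega\cdot n+(n-|S|-|T|)$.
Increasing $q$ either leaves $T$ unchanged or lowers the degree for every $p$ in the tile, and dually.

For the second claim, take an independent family $(x_a)_{a<\omega_1}$ of subsets of $\mathbb N$.
For finite nonempty $S,T\subseteq\omega_1$, we have $\bigcap_{a\in S}x_a\subseteq\bigcup_{a\in T}x_a$ exactly when $S\cap T\ne\emptyset$.
In that case write $[S,T]$ for this inclusion.
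Suppose given a tiling, and for each $a$ choose $[S_a,T_a]$ of least degree subject to $S_a\cap T_a=\{a\}$.
By the $\Delta$-system lemma, there are uncountably many $a$ for which the sets $S_a\cup T_a$ meet pairwise in a fixed finite set $F$.
Among them choose $a\neq b$ outside $F$, with $S_a\cap F=S_b\cap F$ and $T_a\cap F=T_b\cap F$.
Then $S_a\cap T_b=S_b\cap T_a=\emptyset$.

By minimality, neither $[S_a\cup S_b,T_a]$ nor $[S_a,T_a\cup T_b]$ has lower degree than $[S_a,T_a]$.
So (\ref{it:t2}) and (\ref{it:t3}) put $[S_a\cup S_b,T_a\cup T_b]$ in the tile of $[S_a,T_a]$.
By symmetry it is also in the tile of $[S_b,T_b]$.
This common tile then contains a morphism from the domain of $[S_a,T_a]$ to the codomain of $[S_b,T_b]$, contradicting $S_a\cap T_b=\emptyset$.
\end{proof}

\section{Diagrams on a tiled category}
\label{sec:sufficiency}

Fix a tiling of $\cC$.
By ordering the tiles of equal degree arbitrarily and reindexing, we may assume that there is exactly one tile of each degree $\beta<\lambda$, and no others.

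Our first task is to put an object in the middle of each tile.
Recall that an object of the \textbf{Isbell envelope}~\cite{isbell} of $\cC$ is a presheaf $U$ and a copresheaf $W$ with a natural pairing $W(c')\times U(c)\to\cC(c,c')$.
A morphism $\phi:(U,W)\to(U',W')$ is a pair of maps $U\to U'$ and $W'\to W$ with $w'(\phi u)=(w'\phi)u$.
The envelope contains $\cC$ as a full subcategory, and the morphisms $c\to(U,W)$ and $(U,W)\to c$ are the elements of $U(c)$ and $W(c)$.

For the tile $(g_{ji})$ of degree $\beta$, let $U(c)$ be the set of families of the form $(g_{ji}k)_{j\in J}$, where $i\in I$ and $k:c\to c_i$.
Dually, let $W(c')$ be the set of families $(hg_{ji})_{i\in I}$.
The formula $hg_{ji}k$ gives a well-defined pairing, and hence an object $x_\beta$ of the envelope.
Let $\cC^+$ be the category obtained by adjoining all the $x_\beta$ to $\cC$ as new objects, with the morphisms of the envelope.

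For $\beta\le\lambda$, let $\I_\beta$ consist of the morphisms $\phi:e\to e'$ of $\cC^+$ such that every composite $c\to e\xrightarrow{\phi}e'\to c'$ with $c,c'\in\cC$ has degree $<\beta$.
These form an increasing chain of two-sided ideals, and $\I_\lambda$ contains everything.
A morphism of $\cC$ is in $\I_\beta$ just when its degree is $<\beta$.

\begin{lem}\label{lem:middle}\leavevmode
\begin{enumerate}
\item Composition is a bijection from the pairs $c\to x_\beta\to c'$ of morphisms outside $\I_\beta$ to the morphisms $c\to c'$ of degree $\beta$.\label{it:x1}
\item The identity of $x_\beta$ lies in $\I_{\beta+1}\setminus\I_\beta$, and all its other endomorphisms lie in $\I_\beta$.\label{it:x2}
\end{enumerate}
\end{lem}
\begin{proof}
By the tiling axioms, the elements of $U$ outside $\I_\beta$ are exactly the columns $(g_{ji})_j$, and those of $W$ are exactly the rows.
This gives (\ref{it:x1}) and the claim about the identity.
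If $\phi:x_\beta\to x_\beta$ is not in $\I_\beta$, then some $w\phi u$ has degree $\beta$.
Applying (\ref{it:x1}) to $(w\phi)u=w(\phi u)$ gives $w\phi=w$ and $\phi u=u$.
For any column $u'$ we then have $w(\phi u')=wu'$, whence $\phi u'=u'$.
Likewise $\phi$ fixes all rows.
Since the columns and rows generate $U$ and $W$, we have $\phi=\id$.
\end{proof}

\begin{rmk}\label{rmk:cells}
Part (\ref{it:x1}) presents the hom-functor of $\cC$ as a cell complex whose $\beta$th cell is the exterior pushout-product of the inclusions $U\cap\I_\beta\subseteq U$ and $W\cap\I_\beta\subseteq W$.
Conversely, a presentation by exterior pushout-products of monomorphisms yields a tiling, whose tiles are the sets of elements added by the cells.
For a Reedy category, the presentation of~\cite{rv} uses the boundary inclusions of the representables.
\end{rmk}

If every morphism in $\I_\beta$ factored, uniquely up to zigzags, through the objects $x_\gamma$ with $\gamma<\beta$, we could now biglue.
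This need not happen, so we insert two more copies of $\cC^+$ before each $x_\beta$.
Consider the linearly ordered set of \emph{labels}
\[ 0^-<1^-<\dots<\lambda^-<\infty<\lambda^+<\dots<1^+<0^+, \]
and put $|\beta^\pm|=\beta$ and $|\infty|=\lambda$.
Define a category $\D$ whose objects are the pairs $(e,\beta^\pm)$ with $e\in\cC^+$ and $\beta\le\lambda$, together with the pairs $(x_\beta,\infty)$ with $\beta<\lambda$.
Its hom-sets are
\[ \D\bigl((e,\ell),(e',\ell')\bigr)=
\begin{cases}
\cC^+(e,e') & \ell\le\ell',\\
\I_{\min(|\ell|,|\ell'|)}(e,e') & \ell>\ell'.
\end{cases} \]
To see that these are closed under composition, note that a morphism going down from $\ell$ to $\ell'$ lies in $\I_{|m|}$ for every $m\in[\ell',\ell]$.
If a composite goes down, then the intervals of its descending factors cover its own interval.

Let $\D_\beta$ be the full subcategory on the objects $(e,\gamma^\pm)$ and $(x_\gamma,\infty)$ with $\gamma<\beta$.
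Let $\D'_\beta$ be obtained from it by adding all $(e,\beta^\pm)$, so that $\D=\D'_\lambda$.
For $c\in\cC$, put $Q_c=\D(-,(c,\lambda^-))$ and $P_c=\D((c,\lambda^+),-)$.
The definition of $\D$, together with $\id_{x_\gamma}\in\I_{\gamma+1}$, gives the following equalities of functors on $\D'_\beta$:
\begin{equation}\label{eq:represent}
\begin{aligned}
Q_c&=\D(-,(c,\beta^-)), &\qquad \D(-,(x_\beta,\infty))&=\D(-,(x_\beta,\beta^-)),\\
P_c&=\D((c,\beta^+),-), & \D((x_\beta,\infty),-)&=\D((x_\beta,\beta^+),-).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:D}\leavevmode
\begin{enumerate}
\item $\D_{\beta+1}$ is a collage over $\D'_\beta$ with trivial monoid $\Gamma$.
The weights $Q_c$ satisfy the hypothesis of Lemma~\ref{lem:attach} for it, and the $P_c$ satisfy the dual hypothesis.\label{it:d1}
\item Composition identifies $Q_{c'}\otimes_{\D_\beta}P_c$ with $\I_\beta(c,c')$.\label{it:d2}
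\end{enumerate}
\end{lem}
\begin{proof}
Write $x=(x_\beta,\infty)$.
By~\eqref{eq:represent} and the co-Yoneda lemma,
\[ \D(-,x)\otimes_{\D'_\beta}\D(x,-)=\I_\beta(x_\beta,x_\beta). \]
By Lemma~\ref{lem:middle}(\ref{it:x2}) this is the complement of the identity in $\D(x,x)$, so we have a collage.
Similarly, the map $Q_c\otimes_{\D'_\beta}\D(x,-)\to Q_c(x)$ is the inclusion $\I_\beta(x_\beta,c)\subseteq\cC^+(x_\beta,c)$, and dually for $P_c$.

Part (\ref{it:d2}) is trivial for $\beta=0$ and passes to limit ordinals.
For successors, \eqref{eq:represent} gives $Q_{c'}\otimes_{\D'_\beta}P_c=\I_\beta(c,c')$.
By Lemma~\ref{lem:attach}, passing to $\D_{\beta+1}$ adjoins the pairs in Lemma~\ref{lem:middle}(\ref{it:x1}), that is, the morphisms of degree $\beta$.
\end{proof}

\begin{thm}\label{thm:sufficient}
If $\cC$ is tiled, then every wfs on a bicomplete category $\M$ has a lift to $\M^\cC$.
\end{thm}
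\begin{proof}
We exhaust $\D$ by a well-ordered continuous chain of full subcategories, starting from the empty one.
We equip their diagram categories with cloven wfs making the restriction functors strict, using Theorem~\ref{thm:biglue} at limit stages.
At each successor stage $\A\subseteq\A'$ we arrange that, for any $\cL$-map $X\to Y$ in $\M^{\A'}$ and any $c\in\cC$, the map
\begin{equation}\label{eq:relative}
(Q_c\otimes_{\A'}X)\sqcup_{Q_c\otimes_\A X}(Q_c\otimes_\A Y)\longrightarrow Q_c\otimes_{\A'}Y
\end{equation}
is in $\cL$.
We also arrange the dual condition for $\R$-maps and $P_c$-weighted limits.
Starting from $\D_\beta$, there are three stages.

First adjoin the objects $(c',\beta^-)$ with $c'\in\cC$, using the left extension of Lemma~\ref{lem:extend}.
Then~\eqref{eq:relative} is invertible, by the description of the $\cL$-maps.
By~\eqref{eq:represent} and Lemma~\ref{lem:D}(\ref{it:d2}),
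\[ \D(-,(c',\beta^-))\otimes_{\D_\beta}P_c=\I_\beta(c,c')=P_c(c',\beta^-). \]
So $P_c$ is left Kan extended from $\D_\beta$.
Hence limits weighted by it are unchanged, and the dual of~\eqref{eq:relative} is invertible too.

Next adjoin the remaining objects of $\D'_\beta$, using the right extension.
The weight $Q_c$ is represented by $(c,\beta^-)$, which is already present, so it is left Kan extended from the previous stage.
Thus the dual of the preceding argument applies.

Finally, if $\beta<\lambda$, adjoin $(x_\beta,\infty)$ by bigluing with the given wfs on $\M$, using Theorem~\ref{thm:collage} and Lemma~\ref{lem:D}(\ref{it:d1}).
By Lemma~\ref{lem:attach}, the map~\eqref{eq:relative} is a pushout of a coproduct of copies of the latching map of $X\to Y$.
So it is in $\cL$, and dually.

This produces a wfs on $\M^\D$.
For an $\cL$-map $X\to Y$, the map $Q_c\otimes_\D X\to Q_c\otimes_\D Y$ is a transfinite composite of pushouts of the maps~\eqref{eq:relative}, and it is just the component of $X\to Y$ at $(c,\lambda^-)$.
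So that component is in $\cL$.
Dually, the component of an $\R$-map at $(c,\lambda^+)$ is in $\R$.
But $(c,\lambda^-)\cong(c,\lambda^+)$, and $c\mapsto(c,\lambda^-)$ is fully faithful.
Thus Lemma~\ref{lem:restrict} applies.
\end{proof}

\section{A generic weak factorization system}
\label{sec:generic}

For the rest of the paper, $\cC$ is an arbitrary small category.
Let $\cC[t]$ and $\cC[t^{\pm1}]$ denote its products with the free monoid and the free group on a generator $t$.
The role of $t$ will be to record one use of the lifting axiom in a category of $\cC$-diagrams.

Let $\E_0=\cC[t]\times\{0<1\}$, and let $A\to B$ be the tautological map of diagrams $\cC[t]\to\E_0$.
Thus $\E_0(A_c,B_{c'})=\cC[t](c,c')$.
We will extend $\E_0$ to a chain of small categories $\E_\alpha$ and full inclusions, indexed by all ordinals.
Each $\E_\alpha$ will have sets of \emph{marked} limit cones and colimit cocones.
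It will also have sets of marked \emph{left maps} and \emph{right maps}, the former lifting against the latter.
Nothing is marked in $\E_0$, markings persist, and at limit ordinals we take unions.

Given $\E_\alpha$, let $\N_\alpha$ be the category of presheaves on it that send marked cocones to limits, and $\N'_\alpha$ the category of copresheaves that preserve marked limits.
These are locally presentable, and they contain the representables $ye=\E_\alpha(-,e)$ and $y'e=\E_\alpha(e,-)$ respectively.
Give $\N_\alpha$ the wfs generated by the maps $yl$ for $l$ a marked left map, and $\N'_\alpha$ the wfs generated by the maps $y'r$ for $r$ a marked right map.
We call the two classes of each wfs \emph{cofibrations} and \emph{fibrations}.

For $W\in\N'_\alpha$, the formula $W^*(e)=\N'_\alpha(W,y'e)$ defines an object of $\N_\alpha$, and $(y'e)^*=ye$.
Since marked left maps $l$ lift against marked right maps, each $y'l$ is a fibration.
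By transposition, $(-)^*$ therefore takes cofibrations to fibrations.

The passage from $\E_\alpha$ to $\E_{\alpha+1}$ adjoins one object, in one of three ways.

In a \textbf{colimit step} we are given a small diagram $D$ in $\E_\alpha$.
We adjoin the colimit of $yD$ in $\N_\alpha$ as a new object, with the hom-sets of $\N_\alpha$, and mark its cocone.
Earlier markings remain valid, because $y:\E_\alpha\to\N_\alpha$ preserves all limits and the marked colimits.
A \textbf{limit step} is dual.

In a \textbf{factorization step} we are given $f:a\to b$ in $\E_\alpha$.
Factor $y'f$ as a cofibration followed by a fibration, and then do the same for the induced map $ya\to W^*$:
\[ y'b\longrightarrow W\longrightarrow y'a,\qquad\qquad ya\longrightarrow U\longrightarrow W^*. \]
The map $U\to W^*$ is a pairing, and the two cofibrations are elements $r\in W(b)$ and $l\in U(a)$ with $rl=f$.

Let $\Sigma$ be the set of pairs $(u,v)\in U(a)\times W(b)$ with $ru=vl$, and let $\sigma=(u,v)$ be one of them.
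Lifting $y'b\to W$ against $W\to y'a$ gives an endomorphism $w\mapsto w\sigma$ of $W$ with $r\sigma=v$ and $(w\sigma)l=wu$.
Then lifting $ya\to U$ against $U\to W^*$ gives an endomorphism $u'\mapsto\sigma u'$ of $U$ with $\sigma l=u$ and $w(\sigma u')=(w\sigma)u'$.
Thus the free monoid $\Gamma$ on $\Sigma$ acts on $U$ and $W$, and we let $\E_{\alpha+1}$ be the collage.
We call its new object $x$ an \textbf{atom}, and we mark $l:a\to x$ as a left map and $r:x\to b$ as a right map.

Marked cones and cocones remain universal, since $W\in\N'_\alpha$ and $U\in\N_\alpha$.
The map $l$ lifts against the earlier right maps because $W\to y'a$ is a fibration.
The earlier left maps lift against $r$ because $U\to W^*\to yb$ is a fibration.
Lastly, the lifting problems of $l$ against $r$ are the elements of $\Sigma$, and each is solved by the corresponding generator of $\Gamma$.

Using global choice, schedule the steps so that every small diagram eventually receives a limit and a colimit, and every morphism eventually receives a factorization.
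Then $\E=\bigcup_\alpha\E_\alpha$ has all small limits and colimits, and it is locally small since the inclusions are full.
The retracts of the marked left and right maps form a wfs $(\cL,\R)$ on it.
We give the objects of $\E_0$ \textbf{degree} $0$, and the new object of $\E_{\alpha+1}$ degree $\alpha+1$.

From now on, all we use about a factorization step is that it is a collage with $\Gamma$ free, in which $ya\to U$ and $y'b\to W$ are cofibrations.
This is self-dual, so every statement below has a valid dual.

\begin{lem}\label{lem:restriction}
For $\alpha\le\beta$, restriction $\N_\beta\to\N_\alpha$ preserves colimits and cofibrations.
The restricted Yoneda functor $\E\to\N_\alpha$ takes $\cL$-maps to cofibrations.
\end{lem}
\begin{proof}
We first show that right Kan extension takes $\N_\gamma$ into $\N_{\gamma+1}$.
The extension of $Q$ restricts to $Q$, so there is nothing to check except at a colimit step.
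There the extension is $\N_\gamma(-,Q)$, which sends the new cocone to a limit.
By induction, right Kan extension takes $\N_\alpha$ into $\N_\beta$, and so restriction is a left adjoint.

To see that it preserves cofibrations, we induct on $\beta$ and check the generators.
Let $l$ be marked in passing from $\gamma$ to $\gamma+1\le\beta$.
If $\gamma<\alpha$, then $yl$ restricts to a generator.
Otherwise its restriction to $\E_\gamma$ is the cofibration $ya\to U$, and the inductive hypothesis applies.
The last statement follows by taking retracts.
\end{proof}

We now measure how far a presheaf is from being freely built out of atoms.
Let $Q$ be a presheaf on $\E_\lambda$, let $\alpha<\lambda$, and let $x$ be the new object of $\E_{\alpha+1}$.
Put $\partial_\alpha Q=Q\otimes_{\E_\alpha}\E(x,-)$.
Let $\Ker_\alpha Q$ and $\Cok_\alpha Q$ be the kernel and cokernel of the map of free $\mathbb Q$-vector spaces induced by $\partial_\alpha Q\to Q(x)$.

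\begin{defn}
The \textbf{defect} $\Delta_\alpha Q$ is the vector space
\begin{itemize}
\item $0$, at a colimit step;
\item $\Ker_\alpha Q\oplus\Cok_\alpha Q$, at a limit step;
\item $\Ker_\alpha Q\oplus\ker\bigl(\bigoplus_{\Sigma}\Cok_\alpha Q\to\Cok_\alpha Q\bigr)$, at a factorization step, where the last map is given by the action of the generators of $\Gamma$.
\end{itemize}
We also let $\Delta_{-1}Q$ be the free vector space on $\coprod_cQ(B_c)$.
The defects of a copresheaf are defined dually.
\end{defn}

Defects are functorial and commute with filtered colimits of presheaves.
Vanishing of the defect at a limit step means that $\partial_\alpha Q\cong Q(x)$.
At a factorization step it means that $\partial_\alpha Q\to Q(x)$ is injective, that its complement $Q^\circ(x)$ is closed under $\Gamma$, and that the action $Q^\circ(x)\times\Sigma\to Q^\circ(x)$ is injective.

\begin{lem}\label{lem:onto}
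For $-1\le\alpha<\lambda$, the functor $\Delta_\alpha$ takes cofibrations in $\N_\lambda$ to surjections.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:restriction} we may assume $\lambda=\alpha+1$.
The cofibrations in $\N_0$ are isomorphisms, and there is nothing to prove at a colimit step.
In the other cases, $\N_{\alpha+1}$ consists of all presheaves whose restriction lies in $\N_\alpha$.
For a cofibration $Q\to Q'$, consider the latching map
\[ m:Q(x)\sqcup_{\partial_\alpha Q}\partial_\alpha Q'\longrightarrow Q'(x). \]
We claim that $m$ is bijective at a limit step, and that at a factorization step it is an injection whose complement is a free $\Gamma$-set.

In either case the maps with this property form the left class of a wfs on $\N_{\alpha+1}$.
Indeed, start from the wfs (all maps, isomorphisms) on presheaves on $\E_\alpha$.
At a limit step, take its left extension.
At a factorization step, biglue it with the projective wfs on $\Gamma$-sets, whose left class is as described because $\Gamma$ has no nontrivial idempotents.
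In both cases the factorizations stay within $\N_{\alpha+1}$.

So it suffices to check the generating cofibrations.
For $e\in\E_\alpha$ we have $\partial_\alpha(ye)\cong(ye)(x)$, so $m$ is bijective for the earlier generators.
For the new generator $yl$, it is the inclusion of $U\otimes_{\E_\alpha}W$ into $\E(x,x)$, whose complement is $\Gamma$.
This proves the claim.

Now pushing out a map of vector spaces induces a surjection on kernels and an isomorphism on cokernels.
Adjoining a free $\Gamma$-set to the codomain leaves the kernel unchanged, and adds to the cokernel a summand $V$ for which $\bigoplus_\Sigma V\to V$ is injective.
\end{proof}

For $Y\in\E$ we write $\Delta_\alpha Y$ for the defect of $\E(-,Y)$.
It vanishes if $\alpha\ge0$ and $Y\in\E_\alpha$, and all defects of $A_c$ vanish.
By the last two lemmas, $\Delta_\alpha$ takes $\cL$-maps of $\E$ to surjections.

\section{A model category that detects defects}
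\label{sec:test}

We know nothing about an unspecified model structure on $\M^\cC$ except its weak equivalences.
However, its acyclic fibrations must remain weak equivalences after pullback, and dually.
Bigluing lets us choose $\M$ so that this is a strong constraint.

\begin{lem}\label{lem:detect}
Let $\K$ be a model category and $\V$ a pointed bicomplete category.
Let $F,G:\K\to\V$ invert the acyclic cofibrations and the acyclic fibrations, respectively.
Then there is a model category $\M$ with the following property.
If $\M^\cC$ has a model structure with objectwise weak equivalences, then every objectwise weak equivalence in $\K^\cC$ factors as $rl$, where
\begin{enumerate}
\item $l$ and $r$ are objectwise weak equivalences,
\item $l$ has the left lifting property against $r$ in $\K^\cC$, and
\item $F(l_c)$ and $G(r_c)$ are invertible for all $c$.
\end{enumerate}
\end{lem}
\begin{proof}
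Give $\V$ and the lattice $\{0<1<2\}$ their trivial model structures.
Define functors $F',G':\K\times\{0<1<2\}\to\V$ by $F'(Y,2)=FY$ and $G'(Y,0)=GY$, with all other values zero.
Let $\M$ be the bigluing of the zero transformation $F'\to G'$, which is a model category by Lemma~\ref{lem:biglue-model}.
The functor $Y\mapsto(Y,1,0)$ is a full embedding $\K\to\M$ that preserves and reflects weak equivalences, and its essential image is closed under weak equivalence.

Factor the given map $X\to Y$ in $\M^\cC$ as an acyclic cofibration $l$ followed by an acyclic fibration $r:Z\to Y$.
We may take $Z$ to lie in $\K^\cC$, and the first two claims follow.
Now pull $r$ back along the map of diagrams $(Y,0,GY)\to(Y,1,0)$.
By~\eqref{eq:limit}, the result is
\[ (r,\id,Gr):(Z,0,GZ)\longrightarrow(Y,0,GY). \]
This must be an objectwise weak equivalence, so $Gr$ is invertible.
Dually, pushing $l$ out along $(X,1,0)\to(X,2,FX)$ shows that $Fl$ is invertible.
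\end{proof}

\begin{lem}\label{lem:Z}
Suppose $\cC$ satisfies Theorem~\ref{thm:main}(\ref{it:m4}).
Then there is a factorization $A\to Z\to B$ in $\E^{\cC[t]}$ such that every element of every $\Delta_\alpha Z_c$ is sent to zero by some $\cL$-map $Z_c\to Y$ over $B_c$.
Dually, every element of a defect of $\E(Z_c,-)$ is sent to zero by some $\R$-map $Y\to Z_c$ under $A_c$.
\end{lem}
\begin{proof}
Give $\E$ the model structure with cofibrations $\cL$, fibrations $\R$, and all maps weak equivalences.
Give its arrow category the trivial model structure, and let $\K$ be the bigluing of $\mathrm{dom}\to\mathrm{cod}$.
The objects of $\K$ are the composable pairs $a\to Y\to b$ in $\E$.
By Lemma~\ref{lem:biglue-model} it is a model category, whose weak equivalences are the maps invertible on $a$ and $b$.
Such a map is a cofibration or a fibration when its middle component is in $\cL$ or $\R$, respectively.

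Define $F_\alpha(a\to Y\to b)$ to be the quotient of $\Delta_\alpha Y$ by the elements sent to zero by some $\cL$-map $Y\to Y'$ over $b$.
Since $\cL$ is closed under pushouts and composites, these elements form a subspace, $F_\alpha$ is a functor, and $F_\alpha$ takes acyclic cofibrations to injections.
It also takes them to surjections, since $\Delta_\alpha$ does.
For any given object, $F_\alpha$ vanishes for all large $\alpha$.
So $F=(F_\alpha)$ takes values in the category $\V_0$ of families of vector spaces that vanish outside a set of indices, which is pointed and bicomplete.
Dually we obtain $G:\K\to\V_0\op$.
We regard both as functors to $\V=\V_0\times\V_0\op$.

Apply Lemma~\ref{lem:detect} to the map of $\cC$-diagrams
\[ (A\to A\to B)\longrightarrow(A\to B\to B). \]
Up to isomorphism, the middle term of the factorization $rl$ has the form $A\to Z\to B$.
Since $F$ vanishes on the domain and $G$ on the codomain, both vanish on the middle term, which is the stated condition on defects.
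Finally, $t$ acts on the domain and codomain, and $(lt,tr)$ is a lifting problem of $l$ against $r$.
A solution extends $A\to Z\to B$ to a factorization of $\cC[t]$-diagrams.
\end{proof}

We now kill all these defects at once, naturally in $c$, by passing to presheaves.
If $Q_{c'}$ is a presheaf and $P_c$ a copresheaf, we write $wu$ for the class of $(w,u)\in Q_{c'}(e)\times P_c(e)$ in their tensor product.

\begin{thm}\label{thm:data}
Suppose $\cC$ satisfies Theorem~\ref{thm:main}(\ref{it:m4}).
Then there is an ordinal $\lambda$ for which we have the following.
\begin{enumerate}
\item Presheaves $Q_c$ and copresheaves $P_c$ on $\E_\lambda$, respectively covariant and contravariant in $c\in\cC[t^{\pm1}]$, all of whose defects vanish.
\item Writing $K(c,c')=Q_{c'}\otimes_{\E_\lambda}P_c$, maps
\[ \cC[t^{\pm1}](c,c')\xrightarrow{\ \iota\ }K(c,c')\xrightarrow{\ \pi\ }\cC[t^{\pm1}](c,c') \]
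that are natural in $c,c'\in\cC[t^{\pm1}]$ and satisfy $\pi\iota=\id$.
\item For each $d\in\E_\lambda$, an object $\tilde d\in\E_\lambda$ and maps $Q_c(d)\to Q_c(\tilde d)$ and $P_c(d)\to P_c(\tilde d)$, natural in $c\in\cC[t^{\pm1}]$ and written $w\mapsto\tilde w$ and $u\mapsto\tilde u$, such that $\tilde w\tilde u=\iota\pi(wu)$.\label{it:data3}
\end{enumerate}
\end{thm}
\begin{proof}
Let $Z$ be as in Lemma~\ref{lem:Z}.
For $d\in\E$, let $\tilde d$ be the colimit of $Z$ weighted by the presheaf $c\mapsto\E(A_c,d)$ on $\cC[t]$.
Choose $\lambda$ so that $\E_\lambda$ contains every $Z_c$ and is closed under $d\mapsto\tilde d$.
We first construct the data with $\cC[t]$ in place of $\cC[t^{\pm1}]$.

The small object argument in $\N_\lambda$ and $\N'_\lambda$ gives functorial factorizations
\[ yZ_c\longrightarrow Q_c\longrightarrow yB_c,\qquad\qquad y'Z_c\longrightarrow P_c\longrightarrow y'A_c, \]
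each a cofibration followed by a fibration.
By Lemma~\ref{lem:onto}, any element of $\Delta_\alpha Q_c$ comes from an element of $\Delta_\alpha Z_c$.
The latter is sent to zero by some $\cL$-map $Z_c\to Y$ over $B_c$.
By Lemma~\ref{lem:restriction} and lifting, $yZ_c\to Q_c$ extends along the restriction of $\E(-,Z_c)\to\E(-,Y)$ to $\E_\lambda$.
Hence $\Delta_\alpha Q_c=0$, and dually for $P_c$.

Tensoring the two factorizations gives maps
\[ \E(Z_c,Z_{c'})\longrightarrow K(c,c')\longrightarrow\E(A_c,B_{c'})=\cC[t](c,c'). \]
Let $\iota$ be the first of these precomposed with $Z$, and let $\pi$ be the second.
Then $\pi\iota=\id$ by naturality of $A\to Z\to B$.

An element $u\in P_c(d)$ determines a map $A_c\to d$, hence a coprojection $Z_c\to\tilde d$, hence an element $\tilde u\in P_c(\tilde d)$.
An element $w\in Q_{c'}(d)$ determines a map $d\to B_{c'}$, hence a map of weights $\E(A_{-},d)\to\cC[t](-,c')$.
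This gives a map $\tilde d\to Z_{c'}$, and so an element $\tilde w\in Q_{c'}(\tilde d)$.
The composite $Z_c\to\tilde d\to Z_{c'}$ is $Z(\pi(wu))$, as required.

Finally, $t$ is central in $\cC[t]$.
So we may invert it by replacing $Q_c$ and $P_c$ with their objectwise sequential colimits along $t$.
The defects still vanish, and all the maps extend by equivariance.
\end{proof}

\section{Recovering the tiles}
\label{sec:necessity}

We now fix data as in Theorem~\ref{thm:data} and construct a tiling.
There are three steps.
We first see that $K$ is tiled ``up to free monoids''.
We then use $t$ to remove the monoids.
Lastly we use Theorem~\ref{thm:data}(\ref{it:data3}) to cut the image of $\iota$ into rectangles.

Call an element of $Q_c(e)$ or $P_c(e)$ \textbf{basic} if it is not the image, under a morphism of $\E_\lambda$, of an element at an object of lower degree.
A \textbf{factorization} of $\xi\in K(c,c')$ through $e$ is a pair $(w,u)\in Q_{c'}(e)\times P_c(e)$ with $wu=\xi$.
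It is \textbf{minimal} if $w$ and $u$ are both basic.

\begin{lem}\label{lem:layers}
For each $\xi\in K(c,c')$, there is a unique object $d(\xi)$ of least degree through which $\xi$ factors, and it is an atom.
The minimal factorizations of $\xi$ are exactly those through $d(\xi)$.
They form one class for the equivalence relation on pairs of basic elements generated by $(w\sigma,u)\sim(w,\sigma u)$ for $\sigma\in\Sigma$.
\end{lem}
\begin{proof}
The set $K(c,c')$ is the colimit of the continuous chain $K_\alpha=Q_{c'}\otimes_{\E_\alpha}P_c$.
We have $K_0=\emptyset$, because $Q_{c'}$ is empty on the objects $B_e$ and $P_c$ is empty on the objects $A_e$.
At a limit step $Q_{c'}$ is left Kan extended from $\E_\alpha$ to $\E_{\alpha+1}$, so $K_{\alpha+1}=K_\alpha$.
At a colimit step the same holds by using $P_c$.
At a factorization step with atom $x$, Lemma~\ref{lem:attach} gives
\[ K_{\alpha+1}=K_\alpha\sqcup\bigl(Q^\circ_{c'}(x)\otimes_\Gamma P^\circ_c(x)\bigr). \]
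Pairs of basic elements occur only at atoms $x$, where they are the elements of $Q^\circ_{c'}(x)\times P^\circ_c(x)$.
All the claims follow.
\end{proof}

For a morphism $g$ of $\cC$, write $d(g)=d(\iota g)$.
Let $\Lambda(g)$ be the directed graph of minimal factorizations of $\iota g$, with edges $(w\sigma,u)\to(w,\sigma u)$ for $\sigma\in\Sigma$.

For each atom of the form $d=d(g)$, fix an element $u_d$ of some $P_c(d)$.
The \textbf{height} of $w\in Q_{c'}(d)$ is the exponent of $t$ in $\pi(wu_d)$.
It is unchanged by the action of $\cC$, and increased by $1$ by the action of $t$.
Call $w$ \textbf{normal} if it is basic of height $0$, and there is no equation $w=w_1\gamma$ with $w_1$ of height $0$ and $1\ne\gamma\in\Gamma$.

\begin{lem}\label{lem:normal}
Let $g$ be a morphism of $\cC$.
\begin{enumerate}
\item An element $(w,u)$ of $\Lambda(g)$ is determined by $w$, and also by $u$.\label{it:n1}
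\item There is a unique $(w,u)\in\Lambda(g)$ with $w$ normal, which we call the \textbf{normal form} of $g$.\label{it:n2}
\item Let $(w,u)$ be the normal form of $g$, and let $h$ and $k$ be morphisms of $\cC$.
If $hw$ is basic, then $(hw,u)$ is the normal form of $hg$.
If $uk$ is basic, then $(w,uk)$ is the normal form of $gk$.\label{it:n3}
\end{enumerate}
\end{lem}
\begin{proof}
Since the defects vanish, a basic $w$ can be written as $w_1\sigma$ in at most one way, and a basic $u$ as $\sigma u_1$ in at most one way.
So each vertex of the connected graph $\Lambda(g)$ has at most one outgoing and one incoming edge.
Since $t\cdot\iota g=\iota g\cdot t$, the graph has the automorphism $T(w,u)=(tw,ut^{-1})$.
This increases the height of $w$, so it has infinite order.
Therefore $\Lambda(g)$ is a doubly infinite directed line, and $T$ is a nontrivial translation of it.

As we follow the edges forward, each $w$ determines the next.
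So if some $w$ occurred twice, only finitely many $w$ would occur along a forward ray.
But such a ray contains infinitely many members of a $T$-orbit, and these have distinct heights.
The same argument applies to $u$ along backward rays, because the elements $ut^n$ are distinguished by $\pi(wut^n)=gt^n$.
This proves (\ref{it:n1}).

There are finitely many $T$-orbits, each with one vertex of height $0$.
The vertices after $(w,u)$ correspond to the equations $w=w_1\gamma$ with $\gamma\neq1$.
So $w$ is normal just when $(w,u)$ is the last vertex of height $0$, which proves (\ref{it:n2}).

The claim about $k$ in (\ref{it:n3}) is immediate.
If $hw$ is basic, then $d(hg)=d(g)$ by Lemma~\ref{lem:layers}, so $h$ induces a map of graphs $\Lambda(g)\to\Lambda(hg)$.
A map of directed lines is an isomorphism, and this one preserves heights.
So it preserves normal forms.
\end{proof}

Thus the morphisms with $d(g)=d$ form a subset of a rectangle, cut out by the equation $wu=\tilde w\tilde u$.
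We will subdivide this subset according to the first proof of that equation, in a suitable ordering of proofs.

A \textbf{step} from $e$ to $e'$ in $\E_\lambda$ is either a morphism $e\to e'$, called a \emph{forward} step, or a morphism $e'\to e$, called a \emph{backward} step.
Well-order all steps, in such a way that those ending at objects of lower degree come first.
A \textbf{descent} for an atom $d$ is a finite, possibly empty, sequence of steps through objects $\tilde d=e_0,e_1,\dots,e_m$ of strictly decreasing degree.
A \textbf{path} for $d$ is a descent with $e_m=d$, followed by one last step to $e_{m+1}=d$.

No path for $d$ is a proper initial segment of another, and we order them lexicographically.
This is a well-ordering.
Indeed, the steps of a descent are strictly decreasing, and the finite strictly decreasing sequences in a well-ordered set are well-ordered lexicographically.

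We say that $u\in P_c(d)$ \textbf{fits} a descent if there are elements $u_i\in P_c(e_i)$, compatible with the morphisms of the descent, such that $u_0=\tilde u$.
For $u$ to fit a path we require such elements along the whole path, with moreover $u_{m+1}=u$.
The same definitions apply to $w\in Q_{c'}(d)$.
Fitting is preserved by the action of $\cC[t^{\pm1}]$.
If $w$ and $u$ fit the same descent or path, then all the products $w_iu_i$ are equal in $K$.
In particular,
\begin{equation}\label{eq:fit}
wu=\iota\pi(wu)\quad\text{whenever $w$ and $u$ fit a common path.}
\end{equation}

\begin{lem}\label{lem:complete}
Let $(w,u)$ be the normal form of $g$.
Then any descent for $d(g)$ that $w$ and $u$ both fit extends to a path that they both fit.
\end{lem}
\begin{proof}
We have $\tilde w\tilde u=\iota\pi\iota g=\iota g$.
So the last pair $(w_m,u_m)$ on the descent is a factorization of $\iota g$.
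If $u_m$ is not basic, we extend the descent by a backward step through which $u_m$ factors, and transport $w_m$ along it.
If $w_m$ is not basic, we use a forward step in the same way.
After finitely many steps we reach a vertex of $\Lambda(g)$.
Since $\Lambda(g)$ is a line, this vertex is joined to $(w,u)$ by a single element of $\Gamma$ in one direction or the other, which provides the last step.
\end{proof}

Applying this to the empty descent, we may define $\zeta(g)$ to be the least path that both components of the normal form of $g$ fit.

\begin{lem}\label{lem:rectangle}
Let $g$ and $g'$ have normal forms $(w,u)$ and $(w',u')$, with $d(g)=d(g')=d$ and $\zeta(g)=\zeta(g')=\zeta$.
Write $\pi(wu')=g''t^n$ with $g''$ in $\cC$.
Then $g''$ has normal form $(w,u't^{-n})$, and $d(g'')=d$ and $\zeta(g'')=\zeta$.
\end{lem}
\begin{proof}
Both $w$ and $u'$ fit $\zeta$, so $wu't^{-n}=\iota g''$ by~\eqref{eq:fit}.
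This identifies the normal form of $g''$, and shows that $d(g'')=d$ and $\zeta(g'')\le\zeta$.

Suppose that $w$ and $u'$ both fit a path $\zeta'<\zeta$.
Let $s$ be the first step of $\zeta'$ that differs from $\zeta$, and let $\delta$ be the common descent preceding it.

Assume first that $s$ is backward.
Since $u'$ fits $\zeta'$, it has a compatible family along $\delta$ followed by $s$.
Since $w'$ fits $\zeta$, it has one along $\delta$, and this extends along $s$ because $Q$ is a presheaf.
If $s$ is not the last step of $\zeta'$, then Lemma~\ref{lem:complete} extends $\delta$ followed by $s$ to a path that $w'$ and $u'$ both fit.
This path precedes $\zeta$, contradicting $\zeta=\zeta(g')$.
If $s$ is the last step, then the two families end in a factorization $(w'',u')$ of $\iota g'$ through $d$.
By Lemmas~\ref{lem:layers} and~\ref{lem:normal}(\ref{it:n1}) we have $w''=w'$.
So $w'$ and $u'$ both fit $\zeta'$, which is again a contradiction.

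If $s$ is forward, we instead take the family for $w$ along $\zeta'$, and extend the family for $u$ from $\delta$ along $s$.
The same argument then contradicts $\zeta=\zeta(g)$.
\end{proof}

\begin{thm}\label{thm:necessary}
If $\M^\cC$ has a model structure with objectwise weak equivalences for every model category $\M$, then $\cC$ is tiled.
\end{thm}
\begin{proof}
We define a tile for each pair $(d,\zeta)$ of the form $(d(g),\zeta(g))$.
Consider the normal forms $(w,u)$ of all the morphisms giving this pair.
Let $J$ be the set of elements $w$ that occur, and let $I$ be the set of orbits $[u]=\{ut^n:n\in\mathbb Z\}$ of the elements $u$ that occur.
(Each element is taken together with the object of $\cC$ to which it belongs.)
Define $g_{w,[u]}$ to be the $\cC$-component of $\pi(wu)$.

By Lemma~\ref{lem:rectangle}, the morphism $g_{w,[u]}$ gives the pair $(d,\zeta)$, and its normal form recovers $w$ and $[u]$.
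Every morphism giving $(d,\zeta)$ arises in this way from its own normal form.
Thus Definition~\ref{defn:tiling}(\ref{it:t1}) holds.
We well-order the tiles first by the degree of $d$ and then by $\zeta$.

Now let $w\in J$ and let $h$ be a morphism of $\cC$ composable with it.
If $hw$ is not basic, then each $\iota(hg_{w,[u]})$ factors through an object of lower degree than $d$, so each $hg_{w,[u]}$ lies in an earlier tile.
Suppose $hw$ is basic.
By Lemma~\ref{lem:normal}(\ref{it:n3}), each $hg_{w,[u]}$ has a normal form through $d$ whose first component is $hw$, and both its components fit $\zeta$.
So each lies in the same tile or an earlier one.
If any of them lies in the same tile, then $hw\in J$, and $hg_{w,[u]}=g_{hw,[u]}$ for all $[u]$ by naturality of $\pi$.
This proves Definition~\ref{defn:tiling}(\ref{it:t2}).
The same argument with $uk$ in place of $hw$ proves (\ref{it:t3}).
\end{proof}

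This completes the proof of Theorem~\ref{thm:main}.

\end{document}
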